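\documentclass{article}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\def\bR{{\bf R}}
\def\bC{{\bf C}}
\def\CC{{\cal C}}
\def\DD{{\cal D}}
\def\HH{{\cal H}}
\def\LL{{\cal L}}
\def\NN{{\cal N}}
\def\OO{{\cal O}}
\def\PP{{\cal P}}
\def\UU{{\cal U}}
\def\WW{{\cal W}}
\def\WF{{\rm WF}}
\def\WFA{{\rm WF}_{\!A}}
\def\Im{{\rm Im\,}}
\def\Re{{\rm Re\,}}
\def\pf{\noindent{\bf Proof. }}
\def\qed{\hfill$\square$\medskip}

\title{Thermal effects from the two-point function alone in general
quantum field theory on de Sitter space-time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider a local, de Sitter invariant Wightman field with positive metric,
subject to no field equation and no growth condition. We prove that its vacuum
is thermal for a geodesic observer, at $T=1/2\pi R$ and for all field
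polynomials, if and only if the $C^\infty$ wave front set of the
{\em two-point function} has no negative null frequency at one point. The PCT
and Reeh-Schlieder properties and a local analyticity property of all
$n$-point functions follow from the same condition. The proof rests on two
theorems about analytic space-times. First, locality and positivity propagate
the analytic spectral condition from the two-point function to all $n$-point
functions. Second, an invariant state satisfying that condition has the Hawking
temperature outside a bifurcate Killing horizon.
\end{abstract}

\section{Introduction}

On a curved space-time, positivity of the energy has to be replaced by some
other requirement on the vacuum. On the de Sitter space-time of radius $R$, a
natural test of any such requirement is whether it explains, for interacting
fields, the temperature $T=1/2\pi R$ found by Gibbons and Hawking \cite{GH}.

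Bros, Epstein and Moschella \cite{BEM} gave a requirement which passes this
test. Their {\em weak spectral condition} asks that, for every $n$, the
Wightman distribution $\WW_n$ be the boundary value of a function holomorphic
in the whole domain $\Im(z_{j+1}-z_j)\in V_+$ of the complexified manifold.
From it they derived the PCT and Reeh-Schlieder theorems and the KMS condition
in the static patch, the last proof being written under a global temperedness
bound. Borchers and Buchholz \cite{BB} then took the KMS condition for all
observables, at an unspecified temperature, as their postulate. They recovered
the value of the temperature and the two structural theorems.

A local approach has developed from the wave front set conditions of
\cite{R,BFK}. Strohmaier, Verch and Wollenberg \cite{SVW} derived the
Reeh-Schlieder property from a condition on the analytic wave front sets of all
the $\WW_n$. Strohmaier and Witten \cite{SW1,SW2} weakened this to the notion
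of an {\em analytic state}, which still involves every $n$. Sorce \cite{So}
found necessary conditions for the modular flow of such a state to be
geometric. The thermal theorems of \cite{Se,SV} for interacting fields use
hypotheses on observables localized on a horizon.

Conditions on $\WW_2$ alone are known to suffice for {\em linear} fields. Kay
and Wald \cite{KW} proved the thermal property for invariant quasi-free
Hadamard states of the Klein-Gordon field. Sanders \cite{Sa} showed that the
two-point microlocal condition implies the $n$-point conditions when the
commutator is a c-number.

We show here that in de Sitter space-time linearity is not needed. Our main
result, Theorem \ref{main}, says that for a local, positive, invariant theory
the following are equivalent:
\begin{itemize}
\item a $C^\infty$ wave front set condition on $\WW_2$ at one point;
\item analyticity of the state in the sense of \cite{SW2};
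\item the KMS condition at $T=1/2\pi R$ for all polynomials in the static patch.
\end{itemize}
The first property follows from the case $n=2$ of the weak spectral condition.
Thus the hypotheses of \cite{BEM} on the analyticity of $\WW_n$ for $n\ge3$,
and temperedness, can be dropped from the KMS, PCT and Reeh-Schlieder theorems.
The remaining hypothesis can be made local and non-analytic, and it is then
also necessary. We do not claim to recover holomorphy in the global domains of
\cite{BEM}. Also, we use positivity and invariance, which the analytic
continuation result in Theorem 1 of \cite{BEM} does not require.

The paper is organized as follows. Section 2 fixes the framework. In Section 3
we prove, on any analytic space-time, that the analytic two-point condition
makes the state analytic. In Section 4 we prove that such a state, if invariant
under the flow of a bifurcate Killing horizon, is thermal at the Hawking
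temperature. To our knowledge both results are new for interacting fields.
Section 5 treats the de Sitter case. Three technical lemmas are proved in two
appendices.

\section{QFT on an analytic space-time: the two-point spectral condition}

Let $M$ be a connected, time-oriented, globally hyperbolic, real-analytic
space-time of dimension $d\ge2$. The Borchers algebra consists of the
terminating sequences $f=(f_0,f_1,\ldots)$ with $f_0\in\bC$ and
$f_n\in\DD(M^n)$. It carries the tensor product and the involution
$f^\star_n(x_1,\ldots,x_n)=\overline{f_n(x_n,\ldots,x_1)}$. A hermitian scalar
field is given by a functional $\WW=\{\WW_n\in\DD'(M^n)\}$ with $\WW_0=1$. We
always assume:
\begin{enumerate}
\item (Positivity). $\WW(f^\star f)\ge0$ for all $f$.
\item (Locality). $\WW_n$ is symmetric under the exchange of $x_j$ and
$x_{j+1}$ wherever these points are space-like separated.
\end{enumerate}
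The GNS construction gives a separable Hilbert space $\HH$, a cyclic vector
$\Omega$, and operators $\phi(f)$ on a common invariant domain. We write
$\phi(f)^*$ for $\phi(f^\star)$, and $\PP(\OO)$ for the algebra of field
polynomials localized in an open set $\OO$. We shall work mostly with the
$\HH$-valued distributions
\[
\Phi_n(x_1,\ldots,x_n)=\phi(x_1)\cdots\phi(x_n)\Omega .
\]
In an analytic chart we smear with the Lebesgue measure. It differs from the
invariant volume by a positive analytic factor, which does not affect wave
front sets.

Let $\CC_x\subset T_x^*M$ be the closed cone of covectors which are
non-negative on future-directed vectors, and let $\CC=\bigcup_x\CC_x$. We
denote by $\WF$ and $\WFA$ the smooth and analytic wave front sets, so that
$\WF\subset\WFA$. For $\HH$-valued distributions they are defined with norms in
place of absolute values \cite[Sect.~2]{SVW}. We use four standard facts.

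\medskip\noindent
{\bf (F1)} \cite[Sect.~2]{SVW}. One has $(x,\xi)\in\WF(\Phi_1)$ if and only if
$(x,-\xi;x,\xi)\in\WF(\WW_2)$. If $\WF(\Phi_1)\subset\CC$, then
$\WF(\WW_2)\subset(-\CC)\times\CC$. Both statements also hold for $\WFA$.

\medskip\noindent
{\bf (F2)} \cite{Sj}, \cite[Sect.~2]{SW1}. For $z\in\bC^N$ and $\lambda\ge1$ put
\[
G_{z,\lambda}(x)=e^{-\frac\lambda2\sum_k(x_k-z_k)^2},\qquad
g_{z,\lambda}=e^{-\frac\lambda2|\Im z|^2}\,G_{z,\lambda},
\]
so that $|g_{z,\lambda}(x)|=e^{-\lambda|x-\Re z|^2/2}$ for real $x$. In any
analytic chart, let $\chi$ be any test function equal to 1 near $x_0$, and let
$\xi\ne0$. Then $(x_0,\xi)\notin\WFA(u)$ if and only if there are $C,c>0$ with
$\|u(\chi g_{z,\lambda})\|\le Ce^{-c\lambda}$ for all $\lambda\ge1$ and all $z$
near $x_0-i\xi$.

\medskip\noindent
{\bf (F3)} \cite[Thms.~8.4.8, 8.4.15]{H}. A {\em local tube} at $x_0$ is a set
\[
\{x+iy:\ |x-x_0|<\delta,\ |y|<\delta,\ y\in\Gamma\},
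\]
where $\Gamma$ is a non-empty open convex cone. Suppose that $\xi(e)>0$ for
all $(x_0,\xi)\in\WFA(u)$. Then near $x_0$ the distribution $u$ is the boundary
value of a function $F$, holomorphic in a local tube with $e\in\Gamma$, such
that $\|F(x+iy)\|\le C|y|^{-m}$ for some $m$. (The vector-valued statement
follows from the scalar one, applied to all $(\Psi,u)$, by Baire's theorem.)
Conversely, $\WFA$ of such a boundary value lies in the dual cone of $\Gamma$.

\medskip\noindent
{\bf (F4)} \cite[Thm.~8.5.6$'$]{H}. Let $u$ be a scalar distribution on a
connected analytic manifold with $\WFA(u)\cap-\WFA(u)=\emptyset$. If $u$
vanishes on a non-empty open set, then $u=0$.

\medskip
In Sections 3 and 4 we add one postulate. By (F1) it concerns only $\WW_2$ near
the diagonal.
\begin{enumerate}
\setcounter{enumi}{2}
\item (Two-point spectral condition). $\WFA(\Phi_1)\subset\CC$.
\end{enumerate}

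Let $\LL_n$ be the set of non-zero covectors $(x_1,\xi_1;\ldots;x_n,\xi_n)$
whose {\em last non-zero component} $\xi_j$ belongs to $\CC_{x_j}$. Clearly
$\LL_n\cap-\LL_n=\emptyset$. A state is analytic in the sense of
\cite[Sect.~4.1]{SW2} when $\WFA(\WW_n)\subset\LL_n$ for all $n$. The next
lemma allows us to apply (F3) to such wave front sets.

\begin{lemma}\label{sep}
Let $\Sigma$ be a compact subset of the fibre of $\LL_n$ at $(x_1,\ldots,x_n)$,
and let $t_j$ be a future time-like vector at $x_j$. There are numbers
$0<a_1<\cdots<a_n$ such that $\sum_ja_j\xi_j(t_j)>0$ on $\Sigma$.
\end{lemma}

\pf Let $\Sigma_k=\{\xi\in\Sigma:\xi_j=0\text{ for }j>k\}$ and
$\ell_k=\sum_{j\le k}a_j\xi_j(t_j)$. With $a_1=1$ we have $\ell_1>0$ on
$\Sigma_1$. Suppose $\ell_k>0$ on $\Sigma_k$. On $\Sigma_{k+1}$ the function
$\xi_{k+1}(t_{k+1})$ is non-negative and vanishes only on $\Sigma_k$. It
therefore has a positive lower bound on the compact set
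$\Sigma_{k+1}\cap\{\ell_k\le0\}$. Hence $\ell_{k+1}>0$ on $\Sigma_{k+1}$ when
$a_{k+1}$ is large enough. \qed

\section{Consequences of locality, positivity and the two-point spectral
condition}

No symmetry is assumed in this section.

\subsection{Analyticity of the $n$-point distributions}

\begin{thm}\label{prop}
Under conditions 1--3, $\WFA(\Phi_n)\subset\LL_n$ for every $n$. In particular
the state is analytic.
\end{thm}

By condition 3, a negative-frequency wave packet of the field annihilates
$\Omega$ up to an exponentially small error. By locality, the same is true on
vectors created at space-like distance from the packet. The proof carries this
smallness to all other positions by a maximum principle. Positivity supplies
the bound needed for that principle, through the following lemma.

Fix a sequence $\lambda_\nu\to\infty$. We call a sequence $f=(f_\nu)$ in
$\DD(M^k)$ {\em moderate} if its supports lie in a fixed compact set and each
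of its $C^m$-norms is bounded by a power of $\lambda_\nu$. Its {\em rate} is
\[
r(f)=\limsup_{\nu\to\infty}\lambda_\nu^{-1}\log\|\Phi_k(f_\nu)\|
\in[-\infty,0].
\]

\begin{lemma}\label{rate}
If $f$ and $h$ are moderate, then $r(h\otimes f)\le r(f)$.
\end{lemma}

\pf Put $\Psi=\phi(f_\nu)\Omega$ and $P=\phi(h_\nu)^*\phi(h_\nu)$. The Schwarz
inequality gives $(\Psi,P^j\Psi)^2\le\|\Psi\|^2(\Psi,P^{2j}\Psi)$. By
iteration, for $m$ a power of 2,
\[
\|\phi(h_\nu)\Psi\|^{2m}=(\Psi,P\Psi)^m\le\|\Psi\|^{2(m-1)}\,(\Psi,P^m\Psi).
\]
The last factor is a fixed Wightman distribution evaluated on a moderate
sequence, so it is bounded by a power of $\lambda_\nu$. Thus
$r(h\otimes f)\le(1-1/m)\,r(f)$, and we let $m\to\infty$. \qed

We also need two lemmas of function theory, proved in Appendix A.

\begin{lemma}\label{shift}
Let $u$ be a boundary value from a local tube at $y_0$, as in {\rm (F3)}, and
let $\chi=1$ near $y_0$. Then $\|u(\chi G_{w,\lambda})\|\le C\lambda^{k}$ for
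some $k$, locally uniformly for $w$ in a smaller local tube at $y_0$.
\end{lemma}

\begin{lemma}\label{psh}
Let $Y\subset\bR^N$ be open and connected. Let $v$ be plurisubharmonic on
$\bC^N$, with $v(w)\le\frac12|\Im w|^2$. Suppose that at each point of $Y$
there is a local tube on which $v\le0$. If $v<0$ at one point of $Y$, then
$v<0$ on all of $Y$.
\end{lemma}

\noindent{\bf Proof of Theorem \ref{prop}.}
The case $n=1$ is condition 3. Assume the statement for $n$, and let
$(x,\xi;y,\eta)\in\WFA(\Phi_{n+1})$, where $y=(y_1,\ldots,y_n)$.

\medskip\noindent a) {\em Choice of coordinates.}
Choose a coordinate neighbourhood $\OO$ of $x$ and a non-empty open set $\OO'$
space-like to $\OO$. For each $j$ choose a connected analytic chart containing
$y_j$ and a point $y_j'\in\OO'$. Such charts exist: any two points of $M$ lie
inside a smoothly embedded closed ball, whose coordinates can be approximated
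in $C^1$ by analytic functions, by Grauert's embedding theorem \cite{Gr} and
the Weierstrass theorem.

In the product chart choose a connected open set $Y\subset\bR^{nd}$ containing
$y$ and $y'=(y_1',\ldots,y_n')$, and a test function $\chi$ equal to 1 on $Y$.
Let $\chi_0\in\DD(\OO)$ be equal to 1 near $x$. By (F2) there are sequences
$\lambda_\nu\to\infty$, $z_\nu\to x-i\xi$ and $w_\nu\to y-i\eta$ such that the
moderate sequences
\[
b_\nu=\chi_0\,g_{z_\nu,\lambda_\nu},\qquad h_\nu=\chi\,g_{w_\nu,\lambda_\nu}
\]
satisfy
\begin{equation}\label{zero}
r(b\otimes h)=0 .
\end{equation}

\noindent b) {\em The case $\eta\neq0$.}
Lemma \ref{rate} and (\ref{zero}) give $r(h)=0$. By (F2),
$(y,\eta)\in\WFA(\Phi_n)\subset\LL_n$. Hence $(x,\xi;y,\eta)\in\LL_{n+1}$.

\medskip\noindent c) {\em The case $\eta=0$.}
We must show that $\xi\in\CC_x$. Suppose not. Then $r(b)<0$, by condition 3 and
(F2). The functions
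\[
v_\nu(w)=\lambda_\nu^{-1}\log
\|\Phi_{n+1}(b_\nu\otimes\chi G_{w,\lambda_\nu})\|,\qquad w\in\bC^{nd},
\]
are plurisubharmonic, since the vector inside the norm is entire in $w$. They
are locally uniformly bounded above. Let $v$ be the decreasing limit, as
$m\to\infty$, of the upper semicontinuous regularizations of
$\sup_{\nu\ge m}v_\nu$. Equivalently,
\begin{equation}\label{v}
v(w)=\tfrac12|\Im w|^2+\sup\,r\bigl(b\otimes\chi g_{w'_\nu,\lambda_\nu}\bigr),
\end{equation}
where the supremum is over all sequences $w'_\nu\to w$. Thus
$v(w)\le\frac12|\Im w|^2$, and $v(y)=0$ by (\ref{zero}). In particular
$v\not\equiv-\infty$, so $v$ is plurisubharmonic. We check the other two
hypotheses of Lemma \ref{psh}.

Let $y_0\in Y$. By the induction hypothesis, Lemma \ref{sep} and (F3), $\Phi_n$
is a boundary value from a local tube at $y_0$. For $w$ in the smaller tube of
Lemma \ref{shift} and $w'_\nu\to w$, that lemma gives
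$r(\chi g_{w'_\nu,\lambda_\nu})\le-\frac12|\Im w|^2$. By Lemma \ref{rate} and
(\ref{v}), $v(w)\le0$.

Now let $w'_\nu\to y'$. Write $\chi=\chi'+\chi''$, where
$\chi'\in\DD(\OO'^n)$ and $\chi''$ vanishes within a distance $\delta>0$ of
$y'$. Locality and Lemma \ref{rate} give
\[
r(b\otimes\chi'g_{w'_\nu,\lambda_\nu})
=r(\chi'g_{w'_\nu,\lambda_\nu}\otimes b)\le r(b).
\]
The Gaussian decay gives
$r(b\otimes\chi''g_{w'_\nu,\lambda_\nu})\le-\delta^2/2$. Hence
$v(y')\le\max\{r(b),-\delta^2/2\}<0$.

Lemma \ref{psh} now yields $v(y)<0$, a contradiction. \qed

\noindent{\bf Remark.} The Schwarz inequality was used in \cite{SVW,Sa} to
control the last covector $\xi_n$, and exponentially small families of test
functions are the basic tool of \cite{SW1}. The new step is c). It requires
that there be no loss of rate in Lemma \ref{rate}, and for this Wightman
distributions of arbitrarily high order are used.

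\subsection{The Reeh-Schlieder property}

The argument of \cite{SVW} now applies.

\begin{cor}\label{RS}
Assume 1--3, and let $O_n\subset M^n$, $n\ge1$, be any non-empty open sets. Then
$\Omega$ and the vectors $\Phi_n(f)$, $f\in\DD(O_n)$, span a dense subspace of
$\HH$. In particular $\PP(\OO)\Omega$ is dense for every non-empty open $\OO$.
\end{cor}

\pf Let $\Psi$ be orthogonal to these vectors. The distribution $(\Psi,\Phi_n)$
vanishes on $O_n$, and its analytic wave front set lies in $\LL_n$. By (F4) it
vanishes on $M^n$. Hence $\Psi=0$. \qed

\section{Physical interpretation of the two-point spectral condition}

Let $\psi_t$ be a one-parameter group of isometries of $M$ with a fixed point
$p$. We suppose that, in some orthonormal basis $e_0,\ldots,e_{d-1}$ of $T_pM$
with $e_0$ future-directed, $d\psi_t(p)$ is the boost of rapidity $\kappa t$ in
the $(e_0,e_1)$-plane, with $\kappa>0$. This is the situation at the
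bifurcation surface of a Killing horizon with surface gravity $\kappa$.

We use normal coordinates $x=(x^0,x^1,x^\perp)$ at $p$. For complex $s$ put
\[
[e^s]x=(x^0\cosh s+x^1\sinh s,\ x^1\cosh s+x^0\sinh s,\ x^\perp).
\]
Isometries commute with the exponential map, so $\psi_t=[e^{\kappa t}]$ near
$p$. The invariance of the analytic metric under $[e^s]$ extends to complex $s$
for small $x$. Therefore
\[
\iota=[e^{i\pi}]:\ (x^0,x^1,x^\perp)\mapsto(-x^0,-x^1,x^\perp)
\]
is an isometry of a small coordinate ball $\NN$. It reverses the time
orientation.

We call {\em exterior region} any $\psi_t$-invariant open set $\UU$ which is
space-like to the set $\{x\in\NN:x^1<-|x^0|\}$, for some such ball $\NN$.
Examples are a Rindler wedge, an exterior of the Kruskal space-time and a de
Sitter static patch. We add:
\begin{enumerate}
\setcounter{enumi}{3}
\item (Invariance). Each $\WW_n$ is invariant under $\psi_t$.
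\end{enumerate}
There is then a continuous unitary group $U(t)=e^{itK}$ with
$U(t)\Omega=\Omega$ and
$U(t)\Phi_n(x_1,\ldots,x_n)=\Phi_n(\psi_tx_1,\ldots,\psi_tx_n)$. We write
$B_t=U(t)BU(-t)$.

\subsection{Bisognano-Wichmann analyticity and the PCT property}

\begin{thm}\label{bw}
Assume 1--4.

a) On $\NN^n$ one has
$\WW_n(\iota x_1,\ldots,\iota x_n)=\WW_n(x_n,\ldots,x_1)$. There is an
antiunitary involution $J$, commuting with $U(t)$, such that
$J\phi(f)\Omega=\phi(\bar f\circ\iota)\Omega$ for $\phi(f)\in\PP(\NN)$.

b) For every exterior region $\UU$ and every $A\in\PP(\UU)$, the vector
$A\Omega$ is in the domain of $e^{-\pi K/\kappa}$, and
\begin{equation}\label{tomita}
e^{-\pi K/\kappa}A\Omega=JA^*\Omega .
\end{equation}
\end{thm}

Close to $p$ a boost through the imaginary angle $i\pi$ is a small displacement,
so the local analyticity of Theorem \ref{prop} is enough to perform it. We do
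this in steps 1 and 2. Step 3 is a local form of Jost's PCT argument \cite{J}.
Step 4, which reaches all of $\UU$, uses a core argument of the kind introduced
in \cite{BW}.

\medskip\pf We rescale $t$ so that $\kappa=1$. Transformations act on all
components of $x=(x_1,\ldots,x_n)$ at once. Let
$Z:(x^0,x^1,x^\perp)\mapsto(x^1,x^0,0)$ be the generator of the boosts.

\medskip\noindent 1. {\em Configurations near $p$.}
By Theorem \ref{prop}, Lemma \ref{sep} and (F3), $\Phi_n$ is the boundary value
of a function $F$ holomorphic in a local tube at $(p,\ldots,p)$. The cone
$\Gamma$ of this tube contains a vector $e=(a_1e_0,\ldots,a_ne_0)$ with
$0<a_1<\cdots<a_n$. Each integration in the direction $e$ lowers the order of
growth of $F$. After shrinking the tube we can therefore write
$F=(e\cdot\partial)^kF_k$, with $F_k$ holomorphic and continuous up to the real
edge.

For small $\varepsilon>0$ the configuration
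$q=\varepsilon(a_1e_1,\ldots,a_ne_1)$ lies in $\NN^n$ and in the base of the
tube, and $Zq=\varepsilon e\in\Gamma$. Its components are distinct points of a
short space-like geodesic segment, so they are mutually space-like. Let
$O_n\subset\NN^n$ be a neighbourhood of $q$ in the base of the tube. We take it
so small that, for $x\in O_n$, one has $Zx\in\Gamma$ and the $x_j$ are mutually
space-like with $x_j^1>|x_j^0|$.

\medskip\noindent 2. {\em The imaginary boost.}
Let $f\in\DD(O_n)$ and $t=s+i\theta$. For small $|s|$ and
$x\in{\rm supp}\,f$, the point $x'=[e^s]x$ is in $O_n$. The real part of
$[e^t]x$ has norm at most $|x'|$, and its imaginary part is $\sin\theta\,Zx'$.
So $[e^t]x$ lies in the tube for all $0<\theta<\pi$. The function
\[
H(t)=\int F([e^t]x)f(x)\,dx
=\int F_k([e^t]x)\,\bigl(-([e^{-t}]e)\cdot\partial\bigr)^kf(x)\,dx
\]
is holomorphic in this rectangle and continuous up to its horizontal sides.
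There it takes the values
\[
H(s)=U(s)\Phi_n(f),\qquad H(s+i\pi)=U(s)\Phi_n(f\circ\iota).
\]
Let $E_m$ be the spectral projection of $K$ on $[-m,m]$. The holomorphic
functions $E_mH(t)$ and $e^{itK}E_m\Phi_n(f)$ agree on the lower side, hence
everywhere. We put $t=i\pi$ and let $m\to\infty$. Since $e^{-\pi K}$ is closed,
\begin{equation}\label{half}
e^{-\pi K}\Phi_n(f)=\Phi_n(f\circ\iota),\qquad f\in\DD(O_n).
\end{equation}

\noindent 3. {\em Proof of a).}
The scalar product of (\ref{half}) with $\Omega$ gives $\WW_n\circ\iota=\WW_n$
on $O_n$. Positivity implies
$\overline{\WW_n(x_1,\ldots,x_n)}=\WW_n(x_n,\ldots,x_1)$, so by locality
$\WW_n$ is real on $O_n$. Thus $\overline{\WW_n}\circ\iota-\WW_n$ vanishes on
$O_n$. Complex conjugation and $\iota$ each exchange $\LL_n$ and $-\LL_n$, so
the analytic wave front set of this difference lies in $\LL_n$. By (F4) the
difference vanishes on $\NN^n$. This is the first assertion.

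The map $f\mapsto\bar f\circ\iota$ is an antilinear $\star$-automorphism of the
Borchers algebra over $\NN$, and we have shown that
$\WW(\bar f\circ\iota)=\overline{\WW(f)}$. Hence $J$ is a well-defined
isometric involution of $\PP(\NN)\Omega$, which is dense by Corollary \ref{RS}.
For small $t$ it commutes with $U(t)$ on the dense set generated by a smaller
ball. It therefore commutes with the whole group.

\medskip\noindent 4. {\em Proof of b).}
Let $B=\phi(f\circ\iota)$ with $f\in\DD(O_n)$. By (\ref{half}),
$e^{\pi K}B\Omega=\Phi_n(f)$. The vector $JB^*\Omega$ is $\Phi_n$ evaluated on
$f$ with its arguments reversed, and by locality this is also $\Phi_n(f)$. So
\begin{equation}\label{left}
e^{\pi K}B\Omega=JB^*\Omega .
\end{equation}
This identity extends to the linear span ${\cal Q}$ of the identity and of all
the translates $B_t$, for all $n$.

The space ${\cal Q}\Omega$ is invariant under $U(t)$, and dense by Corollary
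\ref{RS}. It is therefore a core for $e^{\pi K}$. Indeed, let $\Psi$ be
orthogonal to it in the graph scalar product, let $\Xi\in{\cal Q}\Omega$, and
let $E$ be the spectral measure of $K$. The finite measure
$(1+e^{2\pi\omega})\,d(\Psi,E(\omega)\Xi)$ has zero Fourier transform. Hence
$(\Psi,\Xi)=0$, and so $\Psi=0$.

If $A\in\PP(\UU)$, then $A^*$ commutes with every $B\in{\cal Q}$. With
(\ref{left}) this gives
\begin{equation}\label{dual}
(JA^*\Omega,e^{\pi K}B\Omega)=(B^*\Omega,A^*\Omega)=(A\Omega,B\Omega).
\end{equation}
Since ${\cal Q}\Omega$ is a core, $JA^*\Omega$ lies in the domain of
$e^{\pi K}$ and is mapped to $A\Omega$. This is (\ref{tomita}). \qed

\subsection{The KMS condition}

A pair $(A,B)$ satisfies the {\em KMS condition at inverse temperature $\beta$}
if there is a function $G$, holomorphic for $0<\Im t<\beta$ and bounded and
continuous on the closed strip, such that
\[
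G(t)=(\Omega,AB_t\Omega),\qquad G(t+i\beta)=(\Omega,B_tA\Omega)
\qquad(t\in\bR).
\]

\begin{thm}\label{kms}
Under conditions 1--4, all pairs $A,B\in\PP(\UU)$, for any exterior region
$\UU$, satisfy the KMS condition with $\beta=2\pi/\kappa$.
\end{thm}

\pf By Theorem \ref{bw}, $A^*\Omega$ and $B\Omega$ are in the domain of
$e^{-\beta K/2}$. So $G(t)=\int e^{i\omega t}\,d(A^*\Omega,E(\omega)B\Omega)$
has the required regularity. By (\ref{tomita}),
\[
G(t+i\beta)=(JA\Omega,U(t)JB^*\Omega)=(U(t)B^*\Omega,A\Omega)
=(\Omega,B_tA\Omega).
\]
\qed

Kay and Wald \cite{KW} showed that the linear field has no invariant quasi-free
Hadamard state on the Schwarzschild-de Sitter space-time. There the static
region is exterior to two horizons with different surface gravities. The
following is a counterpart for interacting fields.

\begin{cor}
Assume 1--4. Suppose that a non-empty set $\UU$ is an exterior region for two
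fixed points with $\kappa_1\ne\kappa_2$. Then $\phi(\psi_tx)=\phi(x)$ on $M$
for all $t$.
\end{cor}

\pf Let $A\in\PP(\UU)$, and let $m$ be the spectral measure of $K$ in the vector
$A\Omega$. By the preceding proof, the measures
$e^{-2\pi\omega/\kappa_j}dm(\omega)$, $j=1,2$, both have the Fourier transform
$(\Omega,A_tA^*\Omega)$. Hence $m$ is concentrated at $0$. By Corollary
\ref{RS}, $U(t)=1$. \qed

\section{The de Sitter case: a necessary and sufficient condition}

We now take
\[
M=X_d=\{x\in\bR^{d+1}:\ x\cdot x=(x^0)^2-(x^1)^2-\cdots-(x^d)^2=-R^2\}.
\]
Let $\psi_t$ be the boost of rapidity $t/R$ in the $(x^0,x^d)$-plane. Then $t$
is the proper time on the geodesic through $x_0=(0,\ldots,0,R)$. The static
patch $\UU=\{x^d>|x^0|\}$ is an exterior region for the fixed point
$p=(0,R,0,\ldots,0)$, with $\kappa=1/R$. The reflection $\iota$ changes the
signs of $x^0$ and $x^d$, and is defined on all of $X_d$.

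\begin{thm}\label{main}
Let $\WW$ be positive, local and invariant under $SO_0(1,d)$, $d\ge2$. The
following properties are equivalent.
\begin{enumerate}
\item[i)] $(x_0,-\xi;x_0,\xi)\notin\WF(\WW_2)$ for the non-zero null covectors
$\xi\in-\CC_{x_0}$. If $d\ge3$, it is enough to require this for one such
$\xi$.
\item[ii)] For some $\beta>0$, the pairs $(\phi(\bar f),\phi(f))$ with
$f\in\DD(\UU)$ satisfy the KMS condition at inverse temperature $\beta$.
\item[iii)] $\WFA(\Phi_n)\subset\LL_n$ for all $n$.
\item[iv)] All pairs of elements of $\PP(\UU)$ satisfy the KMS condition at the
temperature $T=1/2\pi R$.
\end{enumerate}
They imply the Reeh-Schlieder property, the relation (\ref{tomita}), and the
PCT identity $\WW_n(\iota x_1,\ldots,\iota x_n)=\WW_n(x_n,\ldots,x_1)$ on all
of $X_d^n$.
\end{thm}

The passage from smooth to analytic wave front sets uses the next lemma, proved
in Appendix B. For the canonical Klein-Gordon field it is the familiar
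uniqueness of the invariant Hadamard state \cite{A}; see also \cite{OS} for the
wave front sets of invariant solutions. We need it for every real $\mu$ and
with no prescribed commutator.

\begin{lemma}\label{mass}
Let $\mu\in\bR$, and let $W$ be an $SO_0(1,d)$-invariant distribution on
$X_d^2$ such that $(\Box_{x'}+\mu)W(x,x')=0$ and
$\WF(W)\subset(-\CC)\times\CC$. Then $\WFA(W)\subset(-\CC)\times\CC$, and $W$
is symmetric at space-like separations.
\end{lemma}

\noindent{\bf Proof of Theorem \ref{main}.}
Theorem \ref{kms} gives iii) $\Rightarrow$ iv). The implication iv)
$\Rightarrow$ ii) is trivial, and iii) $\Rightarrow$ i) follows from (F1). The
final assertions follow from iii) by Corollary \ref{RS} and Theorem \ref{bw},
where step 3 now applies on $X_d^n$. Two implications remain.

\medskip\noindent i) $\Rightarrow$ ii).
The fibre of $\WF(\Phi_1)$ at $x_0$ is a closed cone, invariant under the
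Lorentz group which fixes $x_0$. Suppose it contains some $\xi\notin\CC_{x_0}$.
Then $\xi(k)<0$ for some future null vector $k$. Let $\Lambda_s$ be boosts with
$\Lambda_sk=e^sk$. As $s\to\infty$, $e^{-s}\xi\circ\Lambda_s$ tends to a
non-zero null covector in $-\CC_{x_0}$. For $d\ge3$ all such covectors form one
orbit. By (F1) this contradicts i). By invariance,
$\WF(\Phi_1)\subset\CC$ everywhere.

Let $Q$ be the Casimir operator of the unitary representation of $SO_0(1,d)$ in
$\HH$, normalized so that $Q\Phi_1=-\Box\Phi_1$. It is essentially self-adjoint
on the smooth vectors \cite{NS}, and its spectral projections commute with the
group. Let $\HH=\int^\oplus\HH_\mu\,d\rho(\mu)$ diagonalize $Q$. The space
$\DD(X_d)$ is nuclear, so by the nuclear spectral theorem
\cite[Ch.~I, \S4]{GV} there are $\HH_\mu$-valued distributions $\Phi^\mu$ with
$\Phi_1(f)=\int^\oplus\Phi^\mu(f)\,d\rho(\mu)$. Put
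$W^\mu(\bar f\otimes g)=(\Phi^\mu(f),\Phi^\mu(g))$, so that
\begin{equation}\label{KL}
\WW_2=\int W^\mu\,d\rho(\mu).
\end{equation}
The integral over any Borel set of values of $\mu$ is invariant. Using
countable dense sets of test functions and of group elements, we find that for
almost every $\mu$ the distribution $W^\mu$ is invariant and
$(\Box+\mu)\Phi^\mu=0$.

Let $\chi$ be a test function in a chart, and let $S$ be a closed cone such that
${\rm supp}\,\chi\times(S\setminus\{0\})$ does not meet $\CC$. For every $m$,
Tonelli's theorem gives
\[
\int d\rho(\mu)\int_S(1+|\xi|)^m\|\widehat{\chi\Phi^\mu}(\xi)\|^2d\xi
=\int_S(1+|\xi|)^m\|\widehat{\chi\Phi_1}(\xi)\|^2d\xi<\infty .
\]
The inner integral on the left is thus finite for almost every $\mu$. Countably
many triples $(\chi,S,m)$ suffice to conclude that $\WF(\Phi^\mu)\subset\CC$
for almost every $\mu$.

By (F1) and Lemma \ref{mass}, the generalized free field with two-point function
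$W^\mu$ then satisfies conditions 1--4. For $f\in\DD(\UU)$, Theorem \ref{kms}
provides a KMS function $G^\mu$ for $W^\mu$, with $\beta=2\pi R$. (This is also
the two-point result of \cite{BM}.) By the three-lines theorem,
\[
|G^\mu(t)|\le W^\mu(\bar f\otimes f)+W^\mu(f\otimes\bar f)
\]
throughout the strip, and the right side is integrable by (\ref{KL}). The
Poisson formula shows that $G^\mu(t)$ is measurable in $\mu$. Hence
$\int G^\mu d\rho(\mu)$ is a KMS function for $(\phi(\bar f),\phi(f))$.

\medskip\noindent ii) $\Rightarrow$ iii).
By Theorem \ref{prop} it is enough to prove condition 3. The argument is a
variant of the one given in \cite{SVW} for thermal states of the free field.

Let $m_f$ be the spectral measure of $K$ in the vector $\Phi_1(f)$. By Fourier
transformation, ii) reads $e^{-\beta\omega}dm_f(\omega)=dm_{\bar f}(-\omega)$.
Hence, for $f\in\DD(\UU)$ and $0\le\theta\le\beta/2$,
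\begin{equation}\label{bound}
\|e^{-\theta K}\Phi_1(f)\|\le\|\Phi_1(f)\|+\|\Phi_1(\bar f)\| .
\end{equation}
We use static coordinates $(\tau,\vec x)$ on $\UU$, in which $\psi_t$ translates
$\tau$. Then $K\Phi_1(f)=i\Phi_1(\partial_\tau f)$. Let $\xi$ be a covector at
$x_0$ with $\xi_\tau=\xi(\partial_\tau)<0$, and let $\chi\in\DD(\UU)$ be equal
to 1 near $x_0$. For $z=x'-i\xi'$ near $x_0-i\xi$ put
$g^\theta(\tau,\vec x)=g_{z,\lambda}(\tau+i\theta,\vec x)$. Differentiating
$e^{-\theta K}\Phi_1(\chi g^\theta)$ in $\theta$ and integrating, we get
\begin{equation}\label{contour}
\Phi_1(\chi g_{z,\lambda})=e^{-\delta K}\Phi_1(\chi g^\delta)
+i\int_0^\delta e^{-\theta K}\Phi_1\bigl((\partial_\tau\chi)g^\theta\bigr)
\,d\theta .
\end{equation}
Here we fix $0<\delta<\min\{\beta/2,|\xi_\tau|\}$. We have
\[
|g^\theta(x)|=\exp\lambda\bigl(-\tfrac12|x-x'|^2+\theta\xi'_\tau
+\tfrac12\theta^2\bigr).
\]
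For $z$ close enough to $x_0-i\xi$, the quantity $\theta\xi'_\tau+\theta^2/2$
is non-positive on $[0,\delta]$ and uniformly negative at $\theta=\delta$.
Moreover $|x-x'|$ is bounded below on the support of $\partial_\tau\chi$. By
(\ref{bound}), both terms of (\ref{contour}) are exponentially small in
$\lambda$, uniformly in $z$. So $(x_0,\xi)\notin\WFA(\Phi_1)$.

Every covector of $\WFA(\Phi_1)$ at $x_0$ is thus non-negative on
$\partial_\tau$. By invariance the same holds at every point and for every
future time-like vector. This is condition 3. \qed

\noindent{\bf Remarks.}

\noindent 1. The weak spectral condition of \cite{BEM} for $n=2$ implies i).
Indeed, at $(x_0,x_0)$ its domain contains a local tube around each direction
$(-y,y)$ with $y$ future time-like, and (F3) applies.

\noindent 2. Condition i) does not follow from the other postulates. The
invariant states of the massive Klein-Gordon field other than the Euclidean
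one, described in \cite{A}, are positive and local but violate it.

\noindent 3. The antipodal condition of \cite{BEM} is also recovered. For
$B=\phi(g)\in\PP(\UU)$, (\ref{tomita}) and the PCT identity give
$e^{-\pi RK}B\Omega=\phi(\check g)\Omega$, where
$\check g_n(x_1,\ldots,x_n)=g_n(\iota x_n,\ldots,\iota x_1)$. Hence
$G(t+i\pi R)=(\Omega,A\,\phi(\check g)_t\Omega)$.

\noindent 4. The operator $A$ enters the proof of (\ref{tomita}) only through
the last equality in (\ref{dual}). So iv) extends to any $*$-algebra of bounded
operators on $\HH$ which commute weakly with the field polynomials of the
opposite patch. For a covariant net on $\HH$ which is local relative to $\phi$
in this sense, the thermal postulate of \cite{BB} is a consequence of i).

\appendix

\section{Appendix. Two lemmas on Gaussian transforms}

\noindent{\bf Proof of Lemma \ref{shift}.}
Choose $\delta>0$ so small that the closed ball of radius $3\delta$ about $y_0$
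lies in the base of the tube and $\chi=1$ on it. Let $\chi_1$ be a test function
supported in this ball and equal to 1 on the ball of radius $2\delta$. Let
$|\Re w-y_0|<\delta$, and let $\eta=\Im w\in\Gamma$ with $|\eta|<\delta$. For
$0\le t\le1$,
\[
|G_{w,\lambda}(x+it\eta)|
=\exp\tfrac\lambda2\bigl((1-t)^2|\eta|^2-|x-\Re w|^2\bigr).
\]
This is at most 1 if $t=1$, and also if $|x-y_0|\ge2\delta$. In particular
$u((\chi-\chi_1)G_{w,\lambda})$ is bounded by a power of $\lambda$.

Put $D=i\eta\cdot\partial$, and let $m$ be the order of growth of $F$. Stokes'
formula, as in the proof of \cite[Thm.~3.1.15]{H}, gives
\begin{align*}
u(\chi_1G_{w,\lambda})={}&\int(FG_{w,\lambda})(x+i\eta)
\sum_{j\le m}\frac{D^j\chi_1(x)}{j!}\,dx\\
&+\int_0^1\!\!\int(FG_{w,\lambda})(x+it\eta)\,
\frac{t^m}{m!}\,D^{m+1}\chi_1(x)\,dx\,dt .
\end{align*}
In both integrals $|G_{w,\lambda}|\le1$, and
$t^m\|F(x+it\eta)\|\le C|\eta|^{-m}$. They are therefore bounded independently
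of $\lambda$, locally uniformly in $w$. \qed

Lemma \ref{psh} isolates the subharmonicity argument which underlies
Kashiwara's ``watermelon'' theorem and the microlocal forms of Holmgren's
theorem; see \cite{Sj}.

\medskip\noindent{\bf Proof of Lemma \ref{psh}.}
The set $Y_-=\{y\in Y:v(y)<0\}$ is non-empty, and open by upper semicontinuity.
Let $T$ be one of the given tubes, with cone $\Gamma$ and with its base $B$
shrunk so that $B\subset Y$. We show that $B\subset Y_-$ as soon as $B$ meets
$Y_-$. This makes $Y_-$ closed in $Y$ and proves the lemma.

If $B$ meets $Y_-$, then $v<0$ at some point of $T$, by upper semicontinuity.
Since $T$ is connected and $v\le0$ there, the maximum principle gives $v<0$ on
$T$.

Fix $y\in B$ and a unit vector $e\in\Gamma$, and put $h(\zeta)=v(y+\zeta e)$.
This function is subharmonic or identically $-\infty$, and
$h(\zeta)\le\frac12(\Im\zeta)^2$. For small $r_0$ we have $h\le0$ on the closed
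upper half-disc of radius $r_0$, and $h\le-a<0$ on a closed arc of its open
semicircle. Hence $h\le-a\varpi$ in the half-disc, where $\varpi$ is the
harmonic measure of the arc. By odd reflection and the Poisson formula,
$\varpi(\zeta)\ge b\,\Im\zeta$ for $|\zeta|\le r_0/2$, $\Im\zeta\ge0$, with
some $b>0$. The mean value inequality on the circle of radius $s\le r_0/2$ now
gives
\[
v(y)=h(0)\le-\frac{ab}{\pi}\,s+\frac{s^2}{8},
\]
which is negative for small $s$. \qed

\section{Appendix. Invariant two-point functions of fixed mass}

\noindent{\bf Proof of Lemma \ref{mass}.}
We set $R=1$ and $\zeta=-x\cdot x'=1+\frac12(x-x')^2$. Space-like separation
means $\zeta<1$.

\medskip\noindent 1. {\em Smoothness at space-like separations.}
By invariance, on $\WF(W)$ we have
\begin{equation}\label{kill}
\xi(Z(x))+\xi'(Z(x'))=0
\end{equation}
for every Killing field $Z$. Two space-like separated points can be brought to
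the form $(a,\vec b,\pm c)$ with $c>0$. Since $a^2-\vec b^{\,2}=c^2-1$, a
Lorentz transformation of the first $d$ coordinates makes $|a|<c$. The
generator of $\psi_t$ is then future time-like at $x$ and past time-like at
$x'$. Both terms of (\ref{kill}) are non-positive, and they vanish only if
$\xi=\xi'=0$. So $W$ is smooth for $\zeta<1$.

Equation (\ref{kill}) also shows that $\xi'=0$ implies $\xi=0$. Hence the
restriction $u=W(x_0,\cdot)$ exists. It determines $W$, is invariant under the
stabilizer $L$ of $x_0$, and satisfies $(\Box+\mu)u=0$ and $\WF(u)\subset\CC$.

Away from $\pm x_0$, the Lie algebra of $L$ spans the kernel of $d\zeta$. There
any $L$-invariant solution is locally a distribution $w(\zeta)$, with
\begin{equation}\label{ode}
(\zeta^2-1)w''+d\,\zeta w'+\mu w=0 .
\end{equation}

\noindent 2. {\em The space-like region.}
Let $F_\mu(\zeta)={}_2F_1\bigl(s_+,s_-;\frac d2;\frac{1+\zeta}2\bigr)$, where
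$s_++s_-=d-1$ and $s_+s_-=\mu$. This solution of (\ref{ode}) is holomorphic in
$\bC\setminus[1,\infty)$. The exponents at $\zeta=-1$ are $0$ and $1-d/2$, so
every solution bounded there is a multiple of $F_\mu$. We apply this to $u$
along each time-like or space-like geodesic ray from $-x_0$. These rays fill a
dense subset of $\{\zeta<1\}$, so $u=\gamma F_\mu(\zeta)$ on that set, with
$\gamma=u(-x_0)$.

Let $z,z'$ be points of the complexified hyperboloid with $\Im z$ past
time-like and $\Im z'$ future time-like. Then $(z-z')^2\notin[0,\infty)$ and
$|(z-z')^2|\ge(\Im(z-z'))^2$. So $\gamma F_\mu(-z\cdot z')$ is holomorphic
there, with power growth near the reals. Its boundary value $W^0$ is the kernel
studied in \cite{BM}. It is an invariant solution, symmetric for $\zeta<1$, and
by (F3) it satisfies $\WFA(W^0)\subset(-\CC)\times\CC$. It remains to show that
$W=W^0$.

\medskip\noindent 3. {\em The light cone.}
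The $L$-invariant solution $u_1=u-W^0(x_0,\cdot)$ vanishes for $\zeta<1$, and
$\WF(u_1)\subset\CC$. Near a point $x_1\ne x_0$ of the light cone of $x_0$,
write $u_1=w(\zeta)$. Only one of the covectors $\pm d\zeta$ at $x_1$ lies in
$\CC$. So $\WF(w)$ contains at most one of the two directions at $\zeta=1$.

Let $w_k$ be the $k$-th primitive of $w$ which vanishes for $\zeta<1$.
Differentiating an equation of the form (\ref{ode}) changes $(d,\mu)$ into
$(d+2,\mu+d)$. So $w_k$ satisfies (\ref{ode}) with $d-2k$ in place of $d$ and
another real $\mu$; the constants of integration vanish because of the support.
The exponents of this equation at $\zeta=1$ are $0$ and $\alpha=k+1-d/2$.

For large $k$ the function $w_k$ is continuous and $\alpha>0$. Since
$w_k(1)=0$, it follows that $w_k=\gamma'(\zeta-1)_+^\alpha\,P(\zeta)$, where $P$
is real, analytic, and $P(1)=1$. A real function which is not smooth has both
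directions in its wave front set. As $\WF(w_k)=\WF(w)$, we must have
$\gamma'=0$.

Thus $u_1$ vanishes near each point of the light cone other than $x_0$. In the
two components of $\{\zeta>1\}$ it is analytic by (\ref{ode}), so it vanishes
there too. Its support is then contained in $\{x_0\}$, and uniqueness for the
Cauchy problem gives $u_1=0$. \qed

\begin{thebibliography}{99}

\bibitem{A} B. Allen, Vacuum states in de Sitter space, Phys. Rev. D {\bf 32}
(1985) 3136.

\bibitem{BW} J. J. Bisognano and E. H. Wichmann, On the duality condition for a
Hermitian scalar field, J. Math. Phys. {\bf 16} (1975) 985.

\bibitem{BB} H. J. Borchers and D. Buchholz, Global properties of vacuum states
in de Sitter space, arXiv:gr-qc/9803036.

\bibitem{BEM} J. Bros, H. Epstein and U. Moschella, Analyticity properties and
thermal effects for general quantum field theory on de Sitter space-time,
Commun. Math. Phys. {\bf 196} (1998) 535, arXiv:gr-qc/9801099.

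\bibitem{BM} J. Bros and U. Moschella, Two-point functions and quantum fields in
de Sitter universe, Rev. Math. Phys. {\bf 8} (1996) 327, arXiv:gr-qc/9511019.

\bibitem{BFK} R. Brunetti, K. Fredenhagen and M. K\"ohler, The microlocal
spectrum condition and Wick polynomials of free fields on curved spacetimes,
Commun. Math. Phys. {\bf 180} (1996) 633.

\bibitem{GV} I. M. Gel'fand and N. Ya. Vilenkin, {\em Generalized Functions},
Vol.~4, Academic Press, 1964.

\bibitem{GH} G. W. Gibbons and S. W. Hawking, Cosmological event horizons,
thermodynamics, and particle creation, Phys. Rev. D {\bf 15} (1977) 2738.

\bibitem{Gr} H. Grauert, On Levi's problem and the imbedding of real-analytic
manifolds, Ann. Math. {\bf 68} (1958) 460.

\bibitem{H} L. H\"ormander, {\em The Analysis of Linear Partial Differential
Operators I}, 2nd ed., Springer, 1990.

\bibitem{J} R. Jost, {\em The General Theory of Quantized Fields}, Amer. Math.
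Soc., 1965.

\bibitem{KW} B. S. Kay and R. M. Wald, Theorems on the uniqueness and thermal
properties of stationary, nonsingular, quasifree states on spacetimes with a
bifurcate Killing horizon, Phys. Rep. {\bf 207} (1991) 49.

\bibitem{NS} E. Nelson and W. F. Stinespring, Representation of elliptic
operators in an enveloping algebra, Amer. J. Math. {\bf 81} (1959) 547.

\bibitem{OS} G. \'Olafsson and I. Sitiraju, Analytic wavefront sets of spherical
distributions on de Sitter space, arXiv:2309.10685.

\bibitem{R} M. J. Radzikowski, Micro-local approach to the Hadamard condition in
quantum field theory on curved space-time, Commun. Math. Phys. {\bf 179} (1996)
529.

\bibitem{Sa} K. Sanders, Equivalence of the (generalised) Hadamard and
microlocal spectrum condition for (generalised) free fields in curved
spacetime, arXiv:0903.1021.

\bibitem{Se} G. L. Sewell, Quantum fields on manifolds: PCT and gravitationally
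induced thermal states, Ann. Phys. {\bf 141} (1982) 201.

\bibitem{Sj} J. Sj\"ostrand, {\em Singularit\'es analytiques microlocales},
Ast\'erisque {\bf 95} (1982).

\bibitem{So} J. Sorce, Analyticity and the Unruh effect: a study of local
modular flow, arXiv:2403.18937.

\bibitem{SVW} A. Strohmaier, R. Verch and M. Wollenberg, Microlocal analysis of
quantum fields on curved spacetimes: analytic wavefront sets and Reeh-Schlieder
theorems, J. Math. Phys. {\bf 43} (2002) 5514, arXiv:math-ph/0202003.

\bibitem{SW1} A. Strohmaier and E. Witten, Analytic states in quantum field
theory on curved spacetimes, arXiv:2302.02709.

\bibitem{SW2} A. Strohmaier and E. Witten, The timelike tube theorem in curved
spacetime, arXiv:2303.16380.

\bibitem{SV} S. J. Summers and R. Verch, Modular inclusion, the Hawking
temperature, and quantum field theory in curved spacetime, Lett. Math. Phys.
{\bf 37} (1996) 145.

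\end{thebibliography}
\end{document}
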